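\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{example}[lemma]{Example}
\newtheorem{notations}[lemma]{Notations}

\begin{document}

\title[A local description of automorphisms]
{A local description of the automorphisms of a $\Z$-lattice
with cyclic finite monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite set $M$ of positive integers determines the $\Z$-lattice
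$H_M=\Z[x]/(\prod_{m\in M}\Phi_m)$ with the monodromy $h_M$ given by
multiplication by $x$. Hertling characterized the sets $M$ for which every
automorphism of $(H_M,h_M)$ with eigenvalues in $S^1$ has the form
$\pm h_M^k$. This note gives a short and self-contained proof of his theorem.
For arbitrary $M$, these automorphisms are identified with the maps
$M\to S^1$ which have the form $\pm h_M^k$ locally, that is, on each set of
numbers in $M$ which differ by powers of one prime.
Hertling's conditions are then read off from the Sylow subgroups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}\label{c1}

\noindent
Milnor lattices of isolated hypersurface singularities often contain
sublattices on which the monodromy is cyclic and of finite order
\cite{He11}. Such a sublattice is modelled by a triple $(H_M,h_M,S)$
of the following kind.

Let $M\subset\Z_{\geq 1}$ be finite and not empty. $H_M$ is a $\Z$-lattice,
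and $h_M$ is an automorphism of it whose characteristic polynomial is the
product $\prod_{m\in M}\Phi_m$ of cyclotomic polynomials. Some $e_1\in H_M$
satisfies $H_M=\Z[h_M]\,e_1$. The eigenspaces
$H_\lambda\subset H_M\otimes\C$ of $h_M$ have dimension 1. Finally, $S$ is an
$h_M$-invariant bilinear form which is nondegenerate on
$\bigoplus_{\lambda\neq\pm1}H_\lambda$.

The group $\Aut(H_M,h_M,S)$ consists of the automorphisms of $H_M$ which
commute with $h_M$ and preserve $S$. It always contains the elements
$\pm h_M^k$. Hertling \cite{He20} determined when it contains nothing else.
His answer uses the graph in parts (b)--(d) of the next definition.
Our proof is built on the strings in part (a).

\begin{definition}\label{t1.1}
Let $p$ be a prime number. The exponent of $p$ in $m\in\Z_{\geq1}$ is
called $l(m,p)$. For $\emptyset\neq A\subset M$ put $l(A,p):=l(\lcm(A),p)$.

\medskip
(a) The {\it $p$-strings} are the classes in $M$ of the equivalence relation
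$m/m'\in\{p^k\,|\,k\in\Z\}$. A {\it string} is a subset of $M$ which is a
$p$-string for some $p$. It may have a single element.

\medskip
(b) The directed graph $\GG(M)$ has the vertex set $M$. It has a
{\it $p$-edge} from $m$ to $m'$ if $m/m'=p^k$ with $k\geq1$ and no third
element $m''\in M$ satisfies $m'\,|\,m''\,|\,m$. Its edges are the $p$-edges
for all $p$. Components are always taken without regard to directions.

\medskip
(c) After removal of the $p$-edges, $\GG(M)$ falls into components, the
{\it $p$-planes}. A $p$-plane is {\it highest} if it contains no end point of
a $p$-edge. A $p$-edge is {\it highest} if its starting point is not the end
point of a $p$-edge. Removal of the highest 2-edges from $\GG(M)$ gives a
graph $\GG'(M)$.

\medskip
(d) Condition $(T_p)$ says that there is exactly one highest $p$-plane.
Condition $(S_2)$ says that $\GG'(M)$ has at most two components.
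\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{He20}}]\label{t1.2}
The equality
\begin{equation}\label{1.1}
\Aut(H_M,h_M,S)=\{\pm h_M^k\,|\,k\in\Z\}
\end{equation}
is equivalent to the validity of one of the conditions (I) and (II).
\begin{itemize}
\item[(I)] $\GG(M)$ is connected, and $(S_2)$ and all $(T_p)$ with
$p\geq3$ hold.
\item[(II)] $\GG(M)$ consists of two components $M_1$ and $M_2$, both are
2-planes, $\GG(M_1)$ and $\GG(M_2)$ satisfy all $(T_p)$ with $p\geq3$, and
\begin{gather}
\gcd(\lcm(M_1),\lcm(M_2))\in\{1,2\},\label{1.2}\\
l(M_1,2)>l(M_2,2)\in\{0,1\}.\label{1.3}
\end{gather}
\end{itemize}
\end{theorem}

We obtain it from a description of the group which is valid for every $M$.
Write $e(z):=e^{2\pi iz}$ and fix the following roots of unity.
The root $\zeta_m$ has order $m$.
\begin{equation}\label{1.4}
\zeta_m:=\prod_{p\textup{ prime}}e(p^{-l(m,p)}).
\end{equation}
Let $\xi:M\to S^1$ be the map $m\mapsto\zeta_m$. Define two groups of maps
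under pointwise multiplication,
\begin{align*}
\Delta&:=\{\pm\xi^k\,|\,k\in\Z\},\\
\Gamma&:=\{u:M\to S^1\,|\,\textup{on each string, $u$ agrees with
some element of }\Delta\}.
\end{align*}

\begin{theorem}\label{t1.3}
For $a\in\Aut(H_M,h_M,S)$ let $u_a(m)$ be the eigenvalue of $a$ on
$H_{\zeta_m}$. Then $a\mapsto u_a$ is an isomorphism
$\Aut(H_M,h_M,S)\to\Gamma$. It sends $\pm h_M^k$ to $\pm\xi^k$.
\end{theorem}

So \eqref{1.1} means $\Gamma=\Delta$, and this is a purely combinatorial
question. The following observations on the graph will be used to answer it.

\begin{remarks}\label{t1.4}
(i) The $p$-edges in a $p$-string $m_1>\dots>m_r$ are the pairs
$(m_j,m_{j+1})$, and only $(m_1,m_2)$ is highest. Every $p$-edge arises in
this way. In particular, each string lies in one component $K$ of $\GG(M)$,
and the subgraph on $K$ is $\GG(K)$.

(ii) The function $l(\cdot,p)$ is constant on each $p$-plane. We call its
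value the {\it level} of the plane. A $p$-edge lowers the level. So among the
$p$-planes in a component of $\GG(M)$, those of maximal level are highest.

(iii) A 2-edge which meets a highest 2-plane starts there and is highest.
So each highest 2-plane is a component of $\GG'(M)$.
\end{remarks}

\begin{example}\label{t1.5}
For $M=\{12,4,3,2\}$ the strings with more than one element are $\{12,3\}$,
$\{4,2\}$ and $\{12,4\}$. Let $u$ be $-1$ at $2$ and $1$ elsewhere.
It agrees with $-\xi^2$ on $\{4,2\}$ and with $1$ or $-1$ on each other
string, so $u\in\Gamma$. It is not in $\Delta$, since only the element $1$ of
$\Delta$ has the value $1$ at both $12$ and $3$. The corresponding
automorphism is $(1-\Phi_3\Phi_4\Phi_{12})(h_M)$. Here $(S_2)$ fails:
$\GG'(M)$ has the components $\{12,4\}$, $\{3\}$ and $\{2\}$.
\end{example}

Special cases of theorem \ref{t1.2} go back to \cite{He98} and
\cite[lemma 8.2]{He11}. Hertling and Mase \cite{HM21} verified condition (I)
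for the sets which come from isolated quasihomogeneous singularities.
The only earlier proof of the full theorem known to us is the one in
\cite{He20}. It studies resultants and indices of ideals in $\Z[x]$, uses
Apostol's formulas for the resultants of cyclotomic polynomials, follows signs
and exponents through the graph in two inductions, and treats disconnected
graphs by a decomposition of the lattice. Here one partition of unity
replaces the resultants, the indices and the decomposition. Passing to Sylow
subgroups replaces the bookkeeping of signs and exponents.

We have not found theorem \ref{t1.3} in the literature, but several
ingredients are known. Lemma \ref{t2.1} is classical, compare
\cite[section 4]{Ha04}, where essentially the same graph appears.
Lemma \ref{t2.2} is an instance of the usual local-global argument of
commutative algebra. Lemma \ref{t2.3} is a version for whole strings of
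\cite[lemma 6.5]{He98} and \cite[theorem 3.4]{He20}. Its proof keeps
Hertling's idea of exploiting divisibility by $p$, and it concludes with the
estimate familiar from Minkowski's lemma on congruence subgroups.
Lemma \ref{t3.1} is \cite[lemma 4.1]{He20}, with the same proof.
Lenstra and Silverberg \cite{LS17} compute the roots of unity of an arbitrary
order prime by prime, with the help of graphs on its minimal prime ideals.
None of these papers is needed for the proofs below.

\medskip
Section \ref{c2} contains all the arithmetic. Section \ref{c3} deduces
theorem \ref{t1.3}. Section \ref{c4} describes the Sylow subgroups of
$\Gamma$, and section \ref{c5} compares them with those of $\Delta$ and so
proves theorem \ref{t1.2}.

\begin{notations}\label{t1.6}
The letters $p$ and $q$ stand for prime numbers, and $\varphi$ is Euler's
function. For $A\subset M$ put $\Phi_A:=\prod_{m\in A}\Phi_m$, with
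$\Phi_\emptyset=1$.
\end{notations}

\section{Cyclotomic polynomials along strings}\label{c2}

\noindent
Besides the irreducibility of $\Phi_m$, we quote one fact on cyclotomic
integers. It combines Kronecker's theorem with the list of the roots of unity
in a cyclotomic field \cite[lemma 1.6 and exercise 2.3]{Wa97}:
\begin{equation}\label{2.1}
\begin{split}
&\textup{If all conjugates of $\alpha\in\Z[\zeta_m]$ have absolute value 1,}\\
&\textup{then $\alpha=\pm\zeta_m^k$ for some $k\in\Z$.}
\end{split}
\end{equation}

\begin{lemma}\label{t2.1}
(a) If $m/m'=p^k$ with $k\geq1$, then $\Phi_m(\zeta_{m'})\in p\,\Z[\zeta_{m'}]$.

(b) A zero $z$ of $\Phi_m$ in a field of characteristic $p$ has the
multiplicative order $m/p^{l(m,p)}$.
\end{lemma}

\noindent{\bf Proof:}
Write $m=p^ln$ with $p\nmid n$. For $l\geq1$, comparison of zeros gives
$\Phi_n(x^{p^l})=\Phi_m(x)\,\Phi_n(x^{p^{l-1}})$. Therefore
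\begin{equation}\label{2.2}
\Phi_m=\Phi_n^{\varphi(p^l)}\quad\textup{in }\F_p[x],
\end{equation}
and this is trivially true for $l=0$.

(a) As $\varphi(p^l)$ does not decrease with $l$, \eqref{2.2} shows that
$\Phi_{m'}$ divides $\Phi_m$ in $\F_p[x]$. So $\Phi_m$ lies in the ideal
$(p,\Phi_{m'})$ of $\Z[x]$.

(b) By \eqref{2.2}, $\Phi_n(z)=0$. The polynomial $x^n-1=\prod_{d|n}\Phi_d$ has
only simple zeros in characteristic $p$. So for a proper divisor $d$ of $n$,
$z$ is not a zero of $\prod_{d'|d}\Phi_{d'}=x^d-1$.
\hfill$\Box$

\bigskip
The next lemma will give the surjectivity in theorem \ref{t1.3}.

\begin{lemma}\label{t2.2}
Let $u:M\to\C$ be a map. Suppose that for each string $C$ there is a
polynomial $c_C\in\Z[x]$ with $u(m)=c_C(\zeta_m)$ for all $m\in C$. Then there
is a polynomial $c\in\Z[x]$ with $u(m)=c(\zeta_m)$ for all $m\in M$.
\end{lemma}

\noindent{\bf Proof:}
Let $\mm$ be a maximal ideal of $\Z[x]$. Its residue field is finite, say of
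characteristic $p$. By lemma \ref{t2.1} (b), all $m\in M$ with $\Phi_m\in\mm$
give the same number $m/p^{l(m,p)}$. So they lie in one $p$-string $C$, and
$\Phi_{M-C}\notin\mm$.

Hence the polynomials $\Phi_{M-C}$, where $C$ runs through the strings,
generate the unit ideal. Choose $b_C\in\Z[x]$ with
$\sum_Cb_C\Phi_{M-C}=1$, and put
$$c:=\sum_Cb_C\,\Phi_{M-C}\,c_C.$$
For $m\in M$ and any string $C$, either $\Phi_{M-C}(\zeta_m)=0$ or
$c_C(\zeta_m)=u(m)$. Thus $c(\zeta_m)=u(m)$.
\hfill$\Box$

\bigskip
The last lemma of this section will show that the maps $u_a$ lie in $\Gamma$.

\begin{lemma}\label{t2.3}
Let $C$ be a $p$-string, and let $c\in\Z[x]$ satisfy $|c(\lambda)|=1$ for all
zeros $\lambda$ of $\Phi_C$. Then $m\mapsto c(\zeta_m)$ agrees on $C$ with an
element of $\Delta$.
\end{lemma}

\noindent{\bf Proof:}
Let $m_1>\dots>m_r$ be the elements of $C$. It suffices to reach
$c(\zeta_{m_j})=1$ for all $j$ by multiplying $c$ with polynomials $\pm x^k$,
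$k\geq0$. For $j=1$ this is possible by \eqref{2.1}.

Let $j\geq2$, and suppose that it has been reached for $m_1,\dots,m_{j-1}$.
Then $\Phi_{m_1}\cdots\Phi_{m_{j-1}}$ divides $c-1$ in $\Z[x]$.
By lemma \ref{t2.1} (a),
$$\beta:=\frac{c(\zeta_{m_j})-1}{p^{j-1}}\in\Z[\zeta_{m_j}].$$
If $\beta=0$, the step is complete. Otherwise the product of the conjugates of
$\beta$ is a nonzero integer. Each of them has absolute value
$\leq2/p^{j-1}\leq1$. This forces $|\beta|=2/p^{j-1}=1$, that is, $p=j=2$ and
$c(\zeta_{m_2})=-1$. In this case multiply $c$ with $-x^{m_1/2}$, which has
the value $1$ at $\zeta_{m_1}$ and the value $-1$ at $\zeta_{m_2}$.
\hfill$\Box$

\section{The automorphisms as maps on the graph}\label{c3}

\noindent
This section proves theorem \ref{t1.3}. First the form $S$ is eliminated.

\begin{lemma}\label{t3.1}
$\Aut(H_M,h_M,S)$ consists of the endomorphisms $c(h_M)$ where $c\in\Z[x]$
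and $|c(\lambda)|=1$ for all zeros $\lambda$ of $\Phi_M$.
\end{lemma}

\noindent{\bf Proof:}
An endomorphism $a$ which commutes with $h_M$ is determined by
$a(e_1)\in\Z[h_M]\,e_1$. So $a=c(h_M)$ for some $c\in\Z[x]$. As $S$ is
$h_M$-invariant, $S(H_\lambda,H_\mu)=0$ unless $\mu=\overline\lambda$.
On $H_\lambda\times H_{\overline\lambda}$, $a$ multiplies $S$ with
$c(\lambda)c(\overline\lambda)=|c(\lambda)|^2$.

If all $|c(\lambda)|$ are 1, then $a$ preserves $S$ and $\det a=\pm1$.
Conversely, let $a\in\Aut(H_M,h_M,S)$. For $\lambda\neq\pm1$, $S$ is not zero
on $H_\lambda\times H_{\overline\lambda}$, so $|c(\lambda)|=1$. For
$\lambda=\pm1$, the integer $c(\lambda)$ is invertible in $\Z$, because
$a^{-1}$ is also an integral polynomial in $h_M$.
\hfill$\Box$

\bigskip
\noindent{\bf Proof of theorem \ref{t1.3}:}
For $a=c(h_M)$ as in lemma \ref{t3.1}, $u_a(m)=c(\zeta_m)$. So $a\mapsto u_a$
is a homomorphism which sends $\pm h_M^k$ to $\pm\xi^k$. Its image lies in
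$\Gamma$ by lemma \ref{t2.3}. If $u_a=1$, then $\Phi_M$ divides $c-1$, and
$a=\id$.

Given $u\in\Gamma$, lemma \ref{t2.2} yields $c\in\Z[x]$ with
$c(\zeta_m)=u(m)$ for all $m\in M$. These values are roots of unity, and so
are their conjugates. Thus $c(h_M)\in\Aut(H_M,h_M,S)$ by lemma \ref{t3.1},
and its image is $u$.
\hfill$\Box$

\section{The Sylow subgroups}\label{c4}

\noindent
The groups $\Delta\subset\Gamma$ are finite and abelian. Let
$\Delta_p\subset\Gamma_p$ be their Sylow $p$-subgroups. By \eqref{1.4}, the
$p$-primary part of $\xi$ is the map $\xi_p:m\mapsto e(p^{-l(m,p)})$. So
\begin{equation}\label{4.1}
\Delta_p=\langle\xi_p\rangle\quad\textup{for }p\geq3,\qquad
\Delta_2=\langle-1,\xi_2\rangle.
\end{equation}
The elements of $\Delta_p$ are constant on the $p$-planes.
On a $p$-string $m_1>\dots>m_r$ with $l:=l(m_1,p)\geq1$,
\begin{equation}\label{4.2}
\xi_p^{\,p^{l-1}}\textup{ takes the values }(e(1/p),1,\dots,1).
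\end{equation}

\begin{lemma}\label{t4.1}
(a) A map $u:M\to S^1$ is in $\Gamma_p$ if and only if it is constant on each
$p$-plane and agrees on each $p$-string with an element of $\Delta_p$.

(b) If $u\in\Gamma_p$ is $1$ on all highest $p$-planes, then $u^2=1$.

(c) A map $u:M\to\{\pm1\}$ is in $\Gamma_2$ if and only if it is constant on
each component of $\GG'(M)$.
\end{lemma}

\noindent{\bf Proof:}
(a) Taking $p$-primary parts, one sees that $u\in\Gamma_p$ if and only if $u$
agrees on every string with an element of $\Delta_p$. For $q\neq p$, the
elements of $\Delta_p$ are constant on the $q$-strings. So any $u\in\Gamma_p$
has equal values at the two ends of each $q$-edge, and it is constant on the
$p$-planes.

Conversely, let $u$ have the two stated properties. A $q$-string with
$q\neq p$ lies in one $p$-plane. At one of its points $u$ agrees with an
element of $\Delta_p$, since this point lies in a $p$-string. Both maps are
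constant on the plane, so they agree on the $q$-string.

(b) Otherwise choose a $p$-plane $E$ of maximal level among those on which
$u^2\neq1$. It is not highest, so a $p$-edge goes from some $m'$ to some
$m\in E$. By maximality, $u(m')^2=1$. On the $p$-string through $m'$ and $m$,
$u^2$ is a power of $\xi_p$ by (a) and \eqref{4.1}. As $\xi_p(m)$ is a power
of $\xi_p(m')$, we get $u(m)^2=1$, a contradiction.

(c) Consider a 2-string $m_1>\dots>m_r$ with $r\geq2$. The map $\pm\xi_2^k$
has a value in $\{\pm1\}$ at $m_1$ precisely if $2^{l(m_1,2)-1}$ divides $k$.
By \eqref{4.2}, the sign vectors on the string which come from $\Delta_2$ are
therefore $\pm(1,\dots,1)$ and $\pm(-1,1,\dots,1)$. These are the sign vectors
with equal entries at the two ends of each 2-edge which is not highest. On a
string with one element, both signs come from $\Delta_2$. Now apply (a).
\hfill$\Box$

\section{The proof of the main result}\label{c5}

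\noindent
It remains to decide for each $p$ whether $\Gamma_p=\Delta_p$. The odd primes
lead to $(T_p)$ and \eqref{1.2}, the prime 2 leads to $(S_2)$ and \eqref{1.3}.

\begin{proposition}\label{t5.1}
For $p\geq3$, the following statements are equivalent.
\begin{itemize}
\item[(i)] $\Gamma_p=\Delta_p$.
\item[(ii)] At most one highest $p$-plane has positive level.
\item[(iii)] $\GG(K)$ satisfies $(T_p)$ for each component $K$ of $\GG(M)$,
and $p$ divides $\lcm(K)$ for at most one component $K$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof:}
(i)$\Rightarrow$(ii): Let $E$ be a highest $p$-plane of positive level.
A $p$-string can meet $E$ only in its largest element. By \eqref{4.2} and
lemma \ref{t4.1} (a), the map which is $e(1/p)$ on $E$ and $1$ elsewhere lies
in $\Gamma_p$. Two such planes would give two subgroups of order $p$. But
$\Delta_p$ is cyclic.

(ii)$\Rightarrow$(i): Let $u\in\Gamma_p$. By lemma \ref{t4.1} (a), $u$ agrees
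on each $p$-plane with a power of $\xi_p$. In particular, it is $1$ on the
planes of level 0. By (ii), after division by a power of $\xi_p$ it is $1$ on
all highest $p$-planes. Then $u^2=1$ by lemma \ref{t4.1} (b), and $u=1$ as $p$
is odd.

(ii)$\Leftrightarrow$(iii): No $p$-edge starts or ends in a highest $p$-plane
of level 0, so such a plane is a whole component of $\GG(M)$. Thus a component
$K$ with $p\,|\lcm(K)$ contains only highest $p$-planes of positive level,
and it contains at least one by remark \ref{t1.4} (ii). A component with
$p\nmid\lcm(K)$ is a single $p$-plane of level 0 and satisfies $(T_p)$.
\hfill$\Box$

\begin{proposition}\label{t5.2}
$\Gamma_2=\Delta_2$ holds precisely in the following two cases.
\begin{itemize}
\item[(I$_2$)] $\GG(M)$ is connected and satisfies $(S_2)$.
\item[(II$_2$)] $\GG(M)$ consists of two components $M_1$ and $M_2$, both are
2-planes, and \eqref{1.3} holds.
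\end{itemize}
\end{proposition}

\noindent{\bf Proof:}
The abelian group $\Delta_2$ has two generators, so it contains at most four
solutions of $u^2=1$. By lemma \ref{t4.1} (c), $\Gamma_2=\Delta_2$ therefore
implies $(S_2)$. Also (I$_2$) implies $(S_2)$, and so does (II$_2$), where
there are no 2-edges. So we may assume $(S_2)$.

\medskip
{\bf 1st case,} there is only one highest 2-plane $E$.
By remark \ref{t1.4} (ii), $\GG(M)$ is connected, so (I$_2$) holds, and $E$ is
the only 2-plane of the maximal level $l:=l(M,2)$. By remark \ref{t1.4} (iii)
and $(S_2)$, $M-E$ is empty or a component of $\GG'(M)$.

Let $u\in\Gamma_2$. After division by an element of $\Delta_2$, it is $1$ on
$E$. By lemma \ref{t4.1} (b) and (c), it is then $1$ on all of $M-E$ or $-1$
on all of $M-E$. So $u=1$, or else $l\geq1$ and $u=-\xi_2^{\,2^{l-1}}$.
Hence $\Gamma_2=\Delta_2$.

\medskip
{\bf 2nd case,} there are two different highest 2-planes $M_1$ and $M_2$, with
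levels $l_1\geq l_2$. By remark \ref{t1.4} (iii) and $(S_2)$, their union is
$M$. So there are no 2-edges, and $M_1$ and $M_2$ are the components of
$\GG(M)$. Each 2-string has one element. By lemma \ref{t4.1} (a), an element of
$\Gamma_2$ is a free choice of a constant in
$\langle-1,e(2^{-l_i})\rangle$ on each $M_i$.

If $l_1=l_2$, all elements of $\Delta_2$ are constant on $M$, and
$\Gamma_2\neq\Delta_2$. If $l_1>l_2$, then $\xi_2$ has order $2^{l_1}$, and
$-1\notin\langle\xi_2\rangle$ because $\xi_2^{\,2^{l_1-1}}$ is $1$ on $M_2$.
Thus
$$|\Delta_2|=2^{l_1+1},\qquad|\Gamma_2|=2^{l_1+\max(l_2,1)}.$$
These orders are equal if and only if $l_2\leq1$.
\hfill$\Box$

\bigskip
\noindent{\bf Proof of theorem \ref{t1.2}:}
By theorem \ref{t1.3}, \eqref{1.1} holds if and only if $\Gamma_p=\Delta_p$
for all $p$. By the propositions \ref{t5.1} and \ref{t5.2}, this means that
(I$_2$) or (II$_2$) holds and that statement (iii) of proposition \ref{t5.1}
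holds for all $p\geq3$.

In the case (I$_2$), statement (iii) is $(T_p)$, and we obtain (I).
In the case (II$_2$), the statements (iii) say that $\GG(M_1)$ and $\GG(M_2)$
satisfy all $(T_p)$ with $p\geq3$ and that $\gcd(\lcm(M_1),\lcm(M_2))$ is a
power of 2. As $l(M_2,2)\leq1$, the last condition is \eqref{1.2}, and we
obtain (II).
\hfill$\Box$

\end{document}
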